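\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newenvironment{clmproof}{\begin{proof}[Proof of Claim]}{\end{proof}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}

\title{A short proof that far-apart cycles\\ have the Erd\H{o}s--P\'osa property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that, for all integers $k\ge1$ and $d\ge0$,
every graph has either $k$ cycles that are pairwise at distance greater than $d$, or
$\Oh(k\log k)$ balls of radius $4d$ that together meet every cycle. A statement of
this form was first proved by Dujmovi\'c, Joret, Micek, and Morin. The earlier proofs
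rely on Helly-type theorems for trees. The proof given here consists of one greedy
construction and a counting argument.
\end{abstract}

\section{Introduction}

A theorem of Erd\H{o}s and P\'osa~\cite{EP} from 1965 states that a graph without $k$
vertex-disjoint cycles can be turned into a forest by deleting $\Oh(k\log k)$ vertices.
In the coarse graph theory of Georgakopoulos and Papasoglu~\cite{GP}, one asks for
subgraphs that are far apart rather than disjoint, and one deletes balls rather than
vertices. The following theorem of this kind was conjectured by Chudnovsky and Seymour
(see~\cite{DJMM}) and by Ahn, Gollin, Huynh, and Kwon~\cite{AGHK}, and was proved by
Dujmovi\'c, Joret, Micek, and Morin~\cite{DJMM}. We write $B_G(X,r)$ for the set of
vertices within distance $r$ of $X$ in $G$.

\begin{thm}[\cite{DJMM}]\label{thm:main}
There are functions $f,g:\mathbb{N}\to\mathbb{N}$ with the following property. If
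$k\ge1$ and $d\ge0$ are integers and $G$ is a graph that does not have $k$ cycles
pairwise at distance greater than $d$, then $G-B_G(X,g(d))$ is a forest for some set
$X$ of at most $f(k)$ vertices.
\end{thm}

We give a short proof of Theorem~\ref{thm:main}, with $f(k)\in\Oh(k\log k)$ and
$g(d)=4d$. It does not depend on any earlier result.

The original proof gives $f(k)\in\Oh(k^{18}\operatorname{polylog}k)$ and $g(d)=19d$.
Chudnovsky, Dujmovi\'c, Joret, Kaul, Micek, Morin, and Scott~\cite{CDJKMMS} extended
the theorem to long cycles and obtained $f(k)\in\Oh(k\log k)$ with $g(d)\in\Oh(d)$.
These two proofs share a plan. They start from a packing of specially chosen cycles,
clean up the neighbourhoods of these cycles, and treat the remaining cycles with a
Helly-type theorem for disconnected subgraphs of a tree, due to Gy\'arf\'as and
Lehel~\cite{GL} and to Alon~\cite{Alon}, respectively. None of these three stages
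occurs in our proof. The recent theorem of Albrechtsen, Bonamy, Bourneuf, and
Davies~\cite{ABBD} on fat cycles also has a corollary about far-apart cycles, but its
proof uses Theorem~\ref{thm:main}.

Our method goes back to Simonovits~\cite{Sim}, who proved the Erd\H{o}s--P\'osa theorem
by growing a subgraph one ear at a time. The closest earlier work is that of Ahn et
al.~\cite{AGHK}, who settled the cases $d=1$ and $k=2$ by attaching each new ear far
from all earlier attachments. From~\cite{DJMM} we borrow the construction of short ears
from a breadth-first search forest, and the use of subgraphs without short ears (the
$d$-unicyclic cycles there) to pass from disjoint cycles to distant ones. The new step
is to grow such a subgraph greedily along an arbitrary cycle, and to use whatever
blocks its growth as the attachments of the next ear.

\section{Tools}

We need just one tool, a variant of the familiar fact that a bounded-degree graph far
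from being a forest has many disjoint cycles. In a multigraph, loops and pairs of
parallel edges count as cycles. Logarithms are binary. For an integer $k\ge1$, let
\[
  s(k):=2^{15}\,k\,\lceil\log(2k)\rceil .
\]

\begin{lem}\label{lem:classes}
Let $k\ge1$ and $m:=s(k)$, and let $A$ be a multigraph whose vertices are partitioned
into $m$ classes. Suppose that each class has at most $4$ vertices and is incident with
at most $10$ edges, and that at least $m/2$ edges must be deleted from $A$ to obtain a
forest. Then $A$ has $k$ cycles such that no class meets two of them.
\end{lem}

The proof is a routine count, given in Section~\ref{sec:classes}.

\section{Definitions and outline of the proof}

Fix a simple graph $G$ and an integer $d\ge0$. Distances are measured in $G$ unless
stated otherwise. For a subgraph $H$ of $G$ we abbreviate $B_G(V(H),r)$ to $B(H,r)$;
this set is empty if $H$ has no vertices. A \emph{linear forest} is a union of zero or
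more vertex-disjoint paths.

Let $F$ be a subgraph of $G$. An \emph{$F$-path} is a path in $G$ with at least one
edge that has both endpoints in $F$, but has no other vertex and no edge in $F$. We
call $F$ \emph{convex} if there is no $F$-path of length at most $2d$.

A \emph{link} of $F$ is a subgraph $Q$ of $G$, formed by the vertices and edges of a
walk $v_0,\ldots,v_n$ with $1\le n\le 4d+1$, such that:
\begin{enumerate}[label=(L\arabic*),noitemsep]
\item\label{L1} $V(Q)\cap V(F)=\{v_0,v_n\}$, and no edge of $Q$ is in $F$;
\item\label{L2} either $Q$ is a path with endpoints $v_0$ and $v_n$, or $v_0=v_n$ and
  $Q$ contains a cycle;
\item\label{L3} every vertex of $Q$ that lies in $B(F,d)$ is joined to $F$ by a path of
  length at most $d$ in $Q$.
\end{enumerate}
The vertices $v_0$ and $v_n$ are the \emph{feet} of $Q$. Note that \ref{L3} follows
from \ref{L1} when $n\le 2d+1$.

The proof builds a convex linear forest $F$ and a set of links of $F$, in rounds. The
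paths of $F$ may be long, but each link is covered by two balls of radius $d$. If every
cycle comes within distance $3d$ of a link, then we have the required balls. Otherwise
we take a cycle $C$ far from all the links, and add to $F$ a longest subpath of $C$ that
keeps it convex. At each end of this subpath, the obstruction to going further is a new
link. If we cannot even start, then $C$ lies close to $F$, and breadth-first search
supplies a new link. This is Lemma~\ref{lem:round}.

After $s(k)$ rounds, the forest and the links form a multigraph with many cycles. By
convexity, two of these cycles can be close in $G$ only if they both visit feet created
in the same round. Lemma~\ref{lem:classes} finds $k$ cycles no two of which do so.

\section{The Proof}

\begin{lem}\label{lem:round}
Let $F$ be a convex linear forest in $G$ and let $C$ be a cycle in $G$. Then there are
a convex linear forest $F'$ and a set $\cQ$ of links of $F'$, with all their vertices
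in $B(C,2d)$, such that one of the following holds:
\begin{enumerate}[label=\rm(\alph*),noitemsep]
\item\label{out:a} $F'=F$ and $|\cQ|=1$;
\item\label{out:b} $F'=F\cup P$ for a path $P$ in $C-V(F)$, and $|\cQ|=2$;
\item\label{out:c} $F'=F\cup P$ for a path $P$ in $C-V(F)$, and $\cQ$ consists of one
  link, whose feet lie on $P$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $V(C)\subseteq B(F,2d)$. Give each vertex of $B(F,2d)\setminus V(F)$
a \emph{parent}, namely a neighbour that is closer to $F$. Following parents from any
$x\in B(F,2d)$ gives a shortest path $L_x$ from $x$ to $F$. The parent edges attach
disjoint trees to the vertices of $F$, so together with $F$ they form a forest. Hence
$C$ has an edge $xy$ that is neither a parent edge nor an edge of $F$.

Let $Q:=(L_x\cup L_y)+xy$. This graph is formed by a walk of length at most $4d+1$, its
vertices lie in $B(C,2d)$, and it satisfies \ref{L1}. It satisfies \ref{L3} because
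$L_x$ and $L_y$ are shortest paths to $F$. If $L_x$ and $L_y$ are disjoint, then $Q$ is
a path. Otherwise they end at the same vertex of $F$, and $xy$ lies on a cycle of $Q$.
So $Q$ is a link of $F$, and \ref{out:a} holds.

Now suppose that some vertex of $C$ is not in $B(F,2d)$. Adding this vertex to $F$
preserves convexity. We may therefore choose a longest path $P=p_1\cdots p_h$ in
$C-V(F)$ such that $F':=F\cup P$ is convex. Orient $C$ along $P$, let $p_0$ be the
predecessor of $p_1$ on $C$, and let $p_{h+1}$ be the successor of $p_h$.

Let $(v,w)$ be either $(p_1,p_0)$ or $(p_h,p_{h+1})$, so that $vw\notin E(F')$. We find
a link of $F'$ that contains the edge $vw$ and is a path or a cycle. If $w\in V(F')$,
then the edge $vw$ itself is such a link. Otherwise $P+vw$ is a longer path in
$C-V(F)$, so there is an $(F'+vw)$-path $R$ of length at most $2d$. Since $F'$ is
convex, $R$ is not an $F'$-path, so $w$ is an endpoint of $R$. The other endpoint of
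$R$ is in $F'$, and $R$ does not use $vw$. Thus $R+vw$ is an $F'$-path or a cycle
meeting $F'$ only in $v$. It has length at most $2d+1$, so it is a link of $F'$. In both
cases the link has all its vertices in $B(C,2d)$.

If the two choices of $(v,w)$ give different links, then \ref{out:b} holds. Otherwise
one link contains both $p_1p_0$ and $p_hp_{h+1}$. If $h>1$, then its two feet are $p_1$
and $p_h$. If $h=1$, then it has two edges at its foot $p_1$, so it is a cycle and has
no other foot. Hence \ref{out:c} holds.
\end{proof}

We can now prove Theorem~\ref{thm:main} with explicit bounds.

\begin{thm}\label{thm:quant}
For all integers $k\ge1$ and $d\ge0$, every graph $G$ has either $k$ cycles pairwise at
distance greater than $d$, or a set $X$ of at most $4s(k)$ vertices such that
$G-B_G(X,4d)$ is a forest.
\end{thm}

\begin{proof}
Let $m:=s(k)$. Starting from the graph $F$ with no vertices, we perform up to $m$
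rounds. Round $i$ may enlarge $F$, and creates a set $\cQ_i$ of one or two links. We
maintain the following invariant.
\begin{enumerate}[label=($\ast$)]
\item\label{inv} $F$ is a convex linear forest, all the links created so far are links
  of $F$, and any two links from different rounds are at distance greater than $d$.
\end{enumerate}

At the start of a round, let $Y$ be the set of all vertices of the links created so
far. Suppose that $G-B_G(Y,3d)$ is a forest. Each link is formed by a walk with at most
$4d+2$ terms, and any $2d+1$ consecutive terms lie in a ball of radius $d$. There are
at most $2m$ links, so $Y\subseteq B_G(X,d)$ for some set $X$ of at most $4m$ vertices.
Then $G-B_G(X,4d)$ is a forest, and we are done.

Otherwise, let $C$ be a cycle in $G-B_G(Y,3d)$. Apply Lemma~\ref{lem:round} to $F$ and
$C$, replace $F$ by $F'$, and let $\cQ_i:=\cQ$, where $i$ is the number of the round.
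The new links lie in $B(C,2d)$, so they are at distance greater than $d$ from $Y$. The
new vertices of $F$ lie on $C$, so they too are at distance greater than $d$ from $Y$.
Hence the old links still satisfy \ref{L1}--\ref{L3}, and \ref{inv} is preserved.

We may thus assume that all $m$ rounds are completed. From now on, $F$ is the final
forest, a \emph{link} is a member of $\cQ_1\cup\cdots\cup\cQ_m$, and a \emph{foot} is a
foot of such a link. A \emph{segment} is a path in $F$ between two distinct feet that
has no foot as an internal vertex. Let $A$ be the multigraph whose vertices are the
feet, with one edge for each segment, joining its endpoints, and one edge for each
link, joining its feet. (A link with only one foot gives a loop.) The feet of the links
in $\cQ_i$ form the $i$th \emph{class}. By \ref{inv}, the $m$ classes partition $V(A)$.
Each class has at most $4$ vertices and is incident with at most $2$ links and at most
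$8$ segments.

\begin{clm}\label{clm:rank}
At least $m/2$ edges must be deleted from $A$ to obtain a forest.
\end{clm}

\begin{clmproof}
Let $c$ be the number of rounds with outcome \ref{out:c}. In each such round, the new
link and the segments of $P$ between its feet form a cycle of $A$. These $c$ cycles are
vertex-disjoint, so at least $c$ edges must be deleted. These rounds each add one link
and one component of $F$, while every other round adds one more link than it adds
components. So the number of links exceeds the number of components of $F$ by $m-c$.
A component with $j$ feet contains at least $j-1$ segments, and therefore
$|E(A)|-|V(A)|\ge m-c$. Thus at least $\max\{c,m-c\}\ge m/2$ edges must be deleted.
\end{clmproof}

For a cycle $D$ of $A$, let $W_D\subseteq G$ be the union of the segments and links
that are edges of $D$.

\begin{clm}\label{clm:cycle}
For every cycle $D$ of $A$, the graph $W_D$ contains a cycle.
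\end{clm}

\begin{clmproof}
Suppose that $D$ uses a segment, and let $e$ be an edge of this segment. No other
segment and no link contains $e$. Going around $D$ therefore gives a walk in $W_D-e$
between the endpoints of $e$, so $e$ lies on a cycle of $W_D$. Now suppose that $D$
uses only links. Links from different rounds are disjoint, so all the links of $D$ come
from one round. By \ref{L2}, either $D$ is a loop and its link contains a cycle, or
$W_D$ is the union of two different paths with the same endpoints, and so contains a
cycle.
\end{clmproof}

\begin{clm}\label{clm:far}
If $D$ and $D'$ are cycles of $A$ and no class meets both, then $W_D$ and $W_{D'}$ are
at distance greater than $d$.
\end{clm}

\begin{clmproof}
Suppose not. Let $R$ be a shortest path in $G$ from $W_D$ to $W_{D'}$, with endpoints
$x\in V(W_D)$ and $x'\in V(W_{D'})$. Then $R$ has length at most $d$, meets $W_D$ only
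in $x$, and meets $W_{D'}$ only in $x'$.

If $x$ lies on a link with a foot in $D$ and $x'$ lies on a link with a foot in $D'$,
then by \ref{inv} these links come from the same round, and the class of that round
meets both $D$ and $D'$. So by symmetry we may assume that $x$ lies on no link with a
foot in $D$. Then $x$ is an internal vertex of a segment $S$ of $D$. Such a vertex lies
on no link and on no other segment. Since $D$ and $D'$ are disjoint, $S$ is not an edge
of $D'$, and hence $x\ne x'$. Moreover, both edges of $F$ at $x$ belong to
$S\subseteq W_D$, so the first edge of $R$ is not in $F$.

Since $x\in V(F)$, we have $x'\in B(F,d)$. Either $x'\in V(F)$, or $x'$ lies on a link
of $D'$ and \ref{L3} applies. In both cases $W_{D'}$ contains a path $R'$, possibly of
length $0$, from $x'$ to $F$ with length at most $d$. As $R$ meets $W_{D'}$ only in
$x'$, the union $R\cup R'$ is a path of length at most $2d$. It starts at $x\in V(F)$
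with an edge not in $F$, and it ends in $F$. Its subpath from $x$ to the next vertex of
$F$ is an $F$-path of length at most $2d$. This contradicts the convexity of $F$.
\end{clmproof}

By Claim~\ref{clm:rank} and Lemma~\ref{lem:classes}, $A$ has cycles $D_1,\ldots,D_k$
such that no class meets two of them. By Claim~\ref{clm:cycle}, each $W_{D_j}$ contains
a cycle of $G$. By Claim~\ref{clm:far}, these $k$ cycles are pairwise at distance
greater than $d$.
\end{proof}

\section{Proof of Lemma~\ref{lem:classes}}\label{sec:classes}

As in the usual proofs of the Erd\H{o}s--P\'osa theorem, we remove short cycles
greedily. What is left is handled by the standard ball-growing argument (see, for
example, Awerbuch~\cite{Awe}).

\begin{proof}[Proof of Lemma~\ref{lem:classes}]
Let $\lambda:=\lceil\log(2k)\rceil$ and $t:=228\lambda$. Since $(17/16)^{12}>2$,
\begin{equation}\label{eq:size}
  |V(A)|\le 4m=2^{17}k\lambda\le 2^{19\lambda}<(17/16)^t .
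\end{equation}
Take a maximal family of cycles of length at most $2t+1$ in $A$ such that no class
meets two of them, and suppose that it has fewer than $k$ members. Delete every edge
incident with a class that meets one of these cycles. This removes fewer than
$10(2t+1)k<2^{13}k\lambda=m/4$ edges. By maximality, the resulting multigraph $A'$ has
no cycle of length at most $2t+1$.

We show by induction on $|V(H)|$ that every subgraph $H$ of $A'$ can be made a forest
by deleting at most $|V(H)|/16$ edges. This is clear if $H$ has no vertices. Otherwise,
choose a vertex $v$ of $H$ and let $B_i:=B_H(\{v\},i)$. By \eqref{eq:size}, there is an
$i\in\{0,\ldots,t-1\}$ with $|B_{i+1}|<\frac{17}{16}|B_i|$. Since $H$ has no cycle of
length at most $2t+1$, the set $B_{i+1}$ induces a tree. So $B_i$ induces a tree, and
exactly $|B_{i+1}|-|B_i|<|B_i|/16$ edges of $H$ leave $B_i$. Delete these edges and
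apply the induction hypothesis to $H-B_i$.

Taking $H=A'$, we see that $A$ can be made a forest by deleting fewer than
$m/4+4m/16=m/2$ edges, a contradiction.
\end{proof}

\section{Discussion}

The order of growth of $f$ in Theorem~\ref{thm:quant} is best possible, by the lower
bound of Erd\H{o}s and P\'osa~\cite{EP}. We have not optimized the constant in $s(k)$.
The proof does not use the finiteness of $G$. It makes no claim about long cycles, for
which we refer to~\cite{CDJKMMS}.

The radius can be lowered by using more balls. For every integer $q\ge1$ we have
$4d+2\le 4q(2\lfloor d/q\rfloor+1)$, so each link is covered by $4q$ balls of radius
$\lfloor d/q\rfloor$. The same proof therefore gives Theorem~\ref{thm:main} with
$f(k)=8q\,s(k)$ and $g(d)=3d+\lfloor d/q\rfloor$. On the other hand, $g(d)\ge d$ is
necessary~\cite{CDJKMMS}, and radius $1$ suffices when $d=1$~\cite{AGHK}. We do not know
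whether $g(d)=d$ suffices in general.

\begin{thebibliography}{10}

\bibitem{AGHK}
J.~Ahn, J.~P. Gollin, T.~Huynh, and O.~Kwon.
A coarse Erd\H{o}s--P\'osa theorem.
In \emph{Proceedings of SODA 2025}. Full version: arXiv:2407.05883.

\bibitem{ABBD}
S.~Albrechtsen, M.~Bonamy, R.~Bourneuf, and J.~Davies.
The coarse Erd\H{o}s--P\'osa theorem.
arXiv:2609.29414, 2026.

\bibitem{Alon}
N.~Alon.
Covering a hypergraph of subgraphs.
\emph{Discrete Mathematics}, 257:249--254, 2002.

\bibitem{Awe}
B.~Awerbuch.
Complexity of network synchronization.
\emph{Journal of the ACM}, 32:804--823, 1985.

\bibitem{CDJKMMS}
M.~Chudnovsky, V.~Dujmovi\'c, G.~Joret, R.~Kaul, P.~Micek, P.~Morin, and A.~Scott.
Far-apart Erd\H{o}s--P\'osa property of long cycles.
arXiv:2607.12136, 2026.

\bibitem{DJMM}
V.~Dujmovi\'c, G.~Joret, P.~Micek, and P.~Morin.
Erd\H{o}s--P\'osa property of cycles that are far apart.
arXiv:2412.13893, 2024.

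\bibitem{EP}
P.~Erd\H{o}s and L.~P\'osa.
On independent circuits contained in a graph.
\emph{Canadian Journal of Mathematics}, 17:347--352, 1965.

\bibitem{GP}
A.~Georgakopoulos and P.~Papasoglu.
Graph minors and metric spaces.
arXiv:2305.07456, 2023.

\bibitem{GL}
A.~Gy\'arf\'as and J.~Lehel.
A Helly-type problem in trees.
In \emph{Combinatorial Theory and its Applications}, pages 571--584, 1970.

\bibitem{Sim}
M.~Simonovits.
A new proof and generalizations of a theorem of Erd\H{o}s and P\'osa on graphs without
$k+1$ independent circuits.
\emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 18:191--206, 1967.

\end{thebibliography}

\end{document}
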